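\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[vlined,ruled,algo2e]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Lscr}{\mathcal{L}}
\newcommand{\Wscr}{\mathcal{W}}
\newcommand{\symdiff}{\bigtriangleup}
\newcommand{\odd}{\mathrm{odd}}

\title{A short proof of the $\frac{11}{7}$ bound for $T$-tours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A $T$-tour of a graph is a connected spanning multi-subgraph whose vertices of odd degree are exactly those in $T$.
Traub~[2020] proved that a $T$-tour of cost at most $\frac{11}{7}$ times the value of the standard LP relaxation can be found in polynomial time.

We give a short proof of this theorem, with the smaller constant $\frac{25}{16}$.
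Our algorithm computes a single spanning tree and a single join.
A variation of the argument lowers the constant to $\frac{26}{17}$.
\end{abstract}

\section{Introduction}

The traveling salesman problem (TSP) asks for a cheapest closed walk through all vertices of a graph.
Christofides~\cite{Chr76} and Serdyukov~\cite{Ser78} obtained a $\frac32$-approximation by correcting the degree parities of a minimum spanning tree, and Wolsey~\cite{Wol80} showed that this guarantee also holds against the standard LP relaxation.
A slightly smaller ratio is due to Karlin, Klein, and Oveis Gharan~\cite{KarKOG21}.

In the Path TSP the walk must lead from a given vertex $s$ to another given vertex $t$.
Here Christofides' approach yields only $\frac53$~\cite{Hoo91}.
Starting with the Best-of-Many-Christofides algorithm of An, Kleinberg, and Shmoys~\cite{AnKS15}, a series of papers lowered the LP-relative bound; among them are \cite{Seb13,GotV18,SebvZ19}.
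Recently Li~\cite{Li26} reached the optimal value $\frac32$.
For the earlier developments, including algorithms that are not analyzed against the LP, see the book~\cite{TraV24}.

Both problems are special cases of the $T$-tour problem.
Its input is a connected graph $G=(V,E)$ with costs $c:E\to\mathbb{R}_{\ge0}$ and a set $T\subseteq V$ of even size.
Write $\odd(H)$ for the set of vertices that have odd degree in a multi-set $H$ of edges.
We call $H$ a \emph{$T$-tour} if $(V,H)$ is connected and $\odd(H)=T$, and we look for a cheapest one.
The choices $T=\emptyset$ and $T=\{s,t\}$ give the TSP and the Path TSP.

The methods of \cite{GotV18,SebvZ19,Li26} use a chain structure of small cuts that is special to $|T|=2$.
For arbitrary $T$, Cheriyan, Friggstad, and Gao~\cite{CheFG15} proved the ratio $\frac{13}{8}$, Seb\H{o}~\cite{Seb13} improved it to $\frac85$, and Traub~\cite{Tra20} to $\frac{11}{7}$.
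All three bounds are relative to the LP~\eqref{eq:lp} below, and to our knowledge $\frac{11}{7}$ has not been improved since.
Traub's proof runs two algorithms on every tree of a convex combination, verifies a separate parity correction vector for each algorithm, and balances three cost bounds.

We prove Traub's theorem with one algorithm, one tree, and one cost bound, and obtain the ratio $\frac{25}{16}<\frac{11}{7}$ (Theorem~\ref{thm:main}).
The proof consists of two lemmas and a short calculation (Sections~\ref{sect:raising}--\ref{sect:ratio}).
It combines the edge deletion of Seb\H{o} and van Zuylen~\cite{SebvZ19} with a greedy procedure from~\cite{Li26}, and it uses no structure of the family of small cuts.
Section~\ref{sect:refinement}, which is not needed for this result, shows that the same two lemmas also give $\frac{26}{17}$, the ratio proved in~\cite{SebvZ19} for $|T|=2$.

\section{The LP relaxation and lonely edges}\label{sect:preliminaries}

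A \emph{cut} is the set $\delta(U)$ of edges leaving some $\emptyset\ne U\subsetneq V$.
For $Q\subseteq V$ of even size, $\delta(U)$ is a \emph{$Q$-cut} if $|U\cap Q|$ is odd, and a \emph{$Q$-join} is an edge set $J$ with $\odd(J)=Q$.
Every $Q$-join meets every $Q$-cut.
For a partition $\Wscr$ of $V$, let $\delta(\Wscr)$ be the set of edges between different parts.
We identify spanning trees with their edge sets, write $\chi^A$ for the incidence vector of $A\subseteq E$, and abbreviate $x(A)=\sum_{e\in A}x_e$ and $c(x)=\sum_{e\in E}c(e)x_e$.
The relaxation is
\begin{equation}\label{eq:lp}
\begin{aligned}
\min\ c(x)\quad\text{s.t.}\qquad
x(C)&\ge 2 &&\text{for every cut $C$ that is not a $T$-cut,}\\
x(\delta(\Wscr))&\ge|\Wscr|-1 &&\text{for every partition $\Wscr$ of $V$,}\\
x&\ge0.
\end{aligned}
\end{equation}
Its constraints can be separated in polynomial time (see \cite{BarC87} for the first family and \cite{Sch03} for the second), so the ellipsoid method finds an optimum solution.
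We fix such a solution $x$.

We use two classical facts. Both hold for every cost function $d:E\to\mathbb{R}_{\ge0}$.
\begin{enumerate}
\item[(F1)] A minimum spanning tree $S$ with respect to $d$ satisfies $d(S)\le d(x)$.
This is because the partition constraints force $x$ to dominate a convex combination of spanning trees \cite[Section~50.5]{Sch03}.
\item[(F2)] Let $y\in\mathbb{R}_{\ge0}^E$ satisfy $y(C)\ge2$ for every cut $C$, and let $Q\subseteq V$ have even size.
Then a cheapest $Q$-join $J$ with respect to $d$ satisfies $d(J)\le\frac12d(y)$, and it can be computed in polynomial time (Edmonds and Johnson~\cite{EdmJ73}).
\end{enumerate}
Wolsey's analysis applies (F2) with $y=x$.
For $T\neq\emptyset$ this is prevented by the \emph{narrow} cuts, those with $x(C)<2$.
By~\eqref{eq:lp}, narrow cuts are $T$-cuts.

We call a cut $C$ \emph{lonely} for a spanning tree $S$ if $S\cap C$ consists of a single edge $l$, the \emph{lonely edge} of $C$.
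The two sides of $C$ are then the components of $S\setminus\{l\}$.
Hence $l$ determines $C$, and an edge $e$ belongs to $C$ exactly if $l$ lies on the path in $S$ between the endpoints of $e$.

Seb\H{o} and van Zuylen~\cite{SebvZ19} proposed to delete the lonely edges of narrow cuts, correct the parities of the remaining forest, and restore connectivity by doubled edges.
The last step is expensive when an edge of the join crosses many lonely cuts.
For $|T|=2$ they control this effect with the special trees of Gottschalk and Vygen~\cite{GotV18}, which need not exist for larger $T$.
In her deletion algorithm, Traub~\cite{Tra20} avoids the problem by bounding the join only in terms of $x$ and edges of the tree itself.
This restriction is the reason why she needs a second algorithm.

\section{Outline of our approach}\label{sect:outline}

Following Li~\cite{Li26}, we first raise $x$ to a vector $y=x+u$ to which (F2) applies.
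Every raised edge $e$ is a cheapest edge of some cut $C_e$ with $y(C_e)=2$.
Li then deletes all tree edges in the narrow cuts of $y$-value $2$, and needs matroid intersection and a new cycle decomposition lemma to bound the cost of reconnection.
We delete an edge only if it is the lonely edge of one of the cuts $C_e$.

Because these cuts have $y$-value exactly $2$, it no longer matters how many of them a join edge crosses.
We will see that the deletion pays for the reconnection and, in addition, gains $u_ec(e)$ for every $e$ whose cut $C_e$ is lonely.
Since $x(C_e)\le 2-u_e$, a random tree dominated by $x$ makes $C_e$ lonely with probability at least $u_e$, as observed in~\cite{AnKS15}.
Raising $e$ costs $\frac12u_ec(e)$ in (F2), so the net loss is at most $(\frac12u_e-u_e^2)\,c(e)\le\frac1{16}c(e)$.
Finally, the raised edges together cost no more than $c(x)$.

As in~\cite{Li26}, the resulting bound is an affine function of the tree.
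We can therefore replace the random tree by one minimum spanning tree for suitable costs.

\medskip
\begin{algorithm2e}[H]
\begin{enumerate}\itemsep0pt
\item Solve the LP~\eqref{eq:lp} to obtain $x$.
\item Compute $u$, its support $M$, and the cuts $C_e$ for $e\in M$ by Lemma~\ref{lemma:raising}.
\item Compute a minimum spanning tree $S$ for the costs
      $c':=c+\sum_{e\in M}u_e\,c(e)\,\chi^{C_e}$.
\item Let $\Lscr$ consist of those cuts $C_e$ that are lonely for $S$.\\
      Return the $T$-tour that Lemma~\ref{lemma:deletion} constructs from $u$, $S$, and $\Lscr$.
\end{enumerate}
\caption{Lonely edge deletion at tight cuts\label{algo:main}}
\end{algorithm2e}

\section{Raising the LP solution}\label{sect:raising}

Fix an order of $E$ by nondecreasing cost.
The next lemma is essentially due to Li~\cite[Section~3]{Li26}.
We give a reverse-delete version, which does not require a list of the narrow cuts.

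\begin{lemma}\label{lemma:raising}
In polynomial time we can compute a vector $u\in\mathbb{R}_{\ge0}^E$ and, for each edge $e$ in its support $M$, a cut $C_e$ such that
\begin{enumerate}\itemsep0pt
\item[\textup{(a)}] $(x+u)(C)\ge2$ for every cut $C$;
\item[\textup{(b)}] for every $e\in M$ we have $(x+u)(C_e)=2$, and $e$ is the first edge of $C_e$;
\item[\textup{(c)}] $c(M)\le c(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $u_e=2$ for all $e\in E$, so that (a) holds.
Go through the edges from the last to the first, and decrease each $u_e$ as far as (a) and $u_e\ge0$ allow.
Each step is one minimum cut computation.

If $u_e$ stays positive, then at this moment some cut $C_e\ni e$ satisfies $(x+u)(C_e)=2$.
All edges preceding $e$ still have $u$-value $2$, so none of them lies in $C_e$.
Thus $e$ is the first edge of $C_e$, and the remaining steps do not change the value of $C_e$.
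This proves (b).

Kruskal's algorithm, run in the fixed order, selects the first edge of every cut.
Hence $M$ is contained in a minimum spanning tree, and (c) follows from (F1).
\end{proof}

\section{Deleting lonely edges at tight cuts}\label{sect:deletion}

The tour in the next lemma is built as in \cite{SebvZ19,Tra20}.
What differs is the cost estimate, which uses $y(C)=2$, and in which (F1) replaces the Hall-type argument of those papers.

\begin{lemma}\label{lemma:deletion}
Let $u\in\mathbb{R}_{\ge0}^E$ be such that $y:=x+u$ satisfies $y(C)\ge2$ for every cut $C$.
Let $S$ be a spanning tree, and let $\Lscr$ be a set of $T$-cuts $C$ that are lonely for $S$ and satisfy $y(C)=2$.
For $e\in E$ define
\[
 w(e):=\max\{c(S\cap C): e\in C\in\Lscr\},
\]
with $w(e):=0$ if there is no such cut.
Then in polynomial time we can compute a $T$-tour of cost at most
\[
 c(S)+\tfrac12c(y)-w(u).
\]
\end{lemma}

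\begin{proof}
Let $L$ be the set of lonely edges of the cuts in $\Lscr$, and put $F:=S\setminus L$ and $Q:=\odd(F)\symdiff T$.
For $e\in E$, let $P_e$ be the path in $S$ between the endpoints of $e$.
Then $L\cap P_e$ consists of the lonely edges of those cuts in $\Lscr$ that contain $e$.
Let $R_e$ be $L\cap P_e$ without one most expensive edge (and $R_e:=\emptyset$ if $L\cap P_e=\emptyset$), so that $c(R_e)=c(L\cap P_e)-w(e)$.

Compute a cheapest $Q$-join $J$ for the costs $d(e):=c(e)+2c(R_e)$, and put $R:=\bigcup_{e\in J}R_e$.
Let $H$ be the disjoint union of $F$, $J$, and two copies of $R$.
Then $\odd(H)=T$.

To see that $(V,H)$ is connected, it suffices to connect the endpoints of each $l\in L\setminus R$.
The cut in $\Lscr$ with lonely edge $l$ is a $T$-cut without edges of $F$.
It is therefore a $Q$-cut and contains an edge $e\in J$.
Now $l\in (L\cap P_e)\setminus R_e$, so all other edges of $P_e$ belong to $F\cup R$.
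Together with $e$ they connect the endpoints of $l$.

It remains to bound the cost.
We have $\sum_{e\in E}y_e\,c(L\cap P_e)=\sum_{C\in\Lscr}y(C)\,c(S\cap C)=2c(L)$.
Hence (F2) gives
\begin{align*}
 c(H)\ \le\ c(F)+d(J)\ \le\ c(F)+\tfrac12d(y)
 \ &=\ c(S)-c(L)+\tfrac12c(y)+2c(L)-w(y)\\
 &=\ c(S)+\tfrac12c(y)-w(u)+\bigl(c(L)-w(x)\bigr).
\end{align*}
The function $w$ equals $c$ on $L$ and vanishes on $F$, and for every edge $e$ the value $w(e)$ is the maximum of $w$ on $P_e$.
So $S$ is a minimum spanning tree with respect to $w$, and (F1) yields $c(L)=w(S)\le w(x)$.
\end{proof}

\section{Proof of the approximation ratio}\label{sect:ratio}

\begin{theorem}\label{thm:main}
For every instance of the $T$-tour problem, Algorithm~\ref{algo:main} finds in polynomial time a $T$-tour whose cost is at most $\frac{25}{16}$, and hence at most $\frac{11}{7}$, times the value of the LP~\eqref{eq:lp}.
\end{theorem}

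\begin{proof}
Let $e\in M$.
By Lemma~\ref{lemma:raising}(b),
\begin{equation}\label{eq:narrow}
 x(C_e)\le2-u_e<2.
\end{equation}
So $C_e$ is a $T$-cut, and Lemma~\ref{lemma:deletion} is applicable in step~4.
Moreover,
\begin{equation}\label{eq:gain}
 w(e)\ \ge\ (2-|S\cap C_e|)\,c(e).
\end{equation}
Indeed, if $C_e$ is lonely, then $w(e)\ge c(S\cap C_e)\ge c(e)$ because $e$ is a cheapest edge of $C_e$; otherwise the right-hand side is at most zero.
Using \eqref{eq:gain}, then (F1) for $c'$, and then \eqref{eq:narrow}, we obtain
\begin{align*}
 c(S)-w(u)\ &\le\ c(S)+\sum_{e\in M}u_e\,c(e)\,(|S\cap C_e|-2)\\
 &\le\ c(x)+\sum_{e\in M}u_e\,c(e)\,(x(C_e)-2)
 \ \le\ c(x)-\sum_{e\in M}u_e^2\,c(e).
\end{align*}
We have $\frac12t-t^2\le\frac1{16}$ for every real $t$.
By Lemma~\ref{lemma:deletion} and Lemma~\ref{lemma:raising}(c), the tour therefore costs at most
\[
 \tfrac32c(x)+\sum_{e\in M}\bigl(\tfrac12u_e-u_e^2\bigr)\,c(e)
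 \ \le\ \tfrac32c(x)+\tfrac1{16}c(M)\ \le\ \tfrac{25}{16}c(x).\qedhere
\]
\end{proof}

\section{A smaller constant}\label{sect:refinement}

Seb\H{o}~\cite{Seb13} uses the $T$-join $I$ contained in a spanning tree $S$ in two ways.
If $I$ is cheap, it helps to cover the narrow cuts.
If $I$ is expensive, doubling $S\setminus I$ gives a cheap $T$-tour.
Adding this idea improves the ratio further.

\begin{theorem}\label{thm:refined}
For every instance of the $T$-tour problem, a $T$-tour of cost at most $\frac{26}{17}$ times the value of the LP~\eqref{eq:lp} can be found in polynomial time.
\end{theorem}

\begin{proof}
The proof of Lemma~\ref{lemma:raising} also works if we replace $2$ by $\frac{15}{8}$ in (a) and (b).
Compute $u$, $M$, and the cuts $C_e$ in this way, and put $a_e:=u_e+\frac18$ for $e\in M$.
Then $x(C_e)\le2-a_e$, so $C_e$ is a $T$-cut.
Let $S$ be a minimum spanning tree for the costs $18c+16\sum_{e\in M}a_e\,c(e)\,\chi^{C_e}$, and let $I$ be the $T$-join contained in $S$.
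Let $\Lscr$ consist of the cuts $C_e$ that are lonely for $S$, and put $\bar u:=u+\frac18\chi^I$.

Since $I$ meets every $T$-cut, $x+\bar u$ has value at least $2$ on every cut.
Equality holds for the cuts in $\Lscr$, because $I$ meets each of them exactly in its lonely edge.
So Lemma~\ref{lemma:deletion} applies to $\bar u$ and yields a $T$-tour $H_1$ with
\[
 c(H_1)\ \le\ c(S)+\tfrac12c(x)+\tfrac12c(u)+\tfrac1{16}c(I)-w(\bar u).
\]
By (b), the cuts $C_e$ are pairwise distinct, so the lonely ones have distinct lonely edges.
If $C_e\in\Lscr$, then $w$ is at least $c(e)$ both on $e$ and on the lonely edge of $C_e$, which belongs to $I$.
Hence
\[
 w(\bar u)\ =\ w(u)+\tfrac18w(I)\ \ge\ \sum_{e\in M:\,C_e\in\Lscr}a_e\,c(e)\ \ge\ \sum_{e\in M}a_e\,c(e)\,(2-|S\cap C_e|).
\]
Adding a second copy of $S\setminus I$ to $S$ gives a $T$-tour $H_2$ of cost $2c(S)-c(I)$.
By (F1) and the choice of $S$,
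\begin{align*}
 16\,c(H_1)+c(H_2)\ &\le\ 18c(S)+8c(x)+8c(u)+16\sum_{e\in M}a_e\,c(e)\,(|S\cap C_e|-2)\\
 &\le\ 26c(x)+\sum_{e\in M}\bigl(8u_e-16a_e^2\bigr)\,c(e).
\end{align*}
As $8u_e-16a_e^2=-16(u_e-\frac18)^2\le0$, the cheaper of $H_1$ and $H_2$ costs at most $\frac{26}{17}c(x)$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AnKS15}
H.-C.~An, R.~Kleinberg, and D.~B.~Shmoys.
Improving Christofides' algorithm for the $s$-$t$ path TSP.
\emph{Journal of the ACM} 62 (2015), Article~34.

\bibitem{BarC87}
F.~Barahona and M.~Conforti.
A construction for binary matroids.
\emph{Discrete Mathematics} 66 (1987), 213--218.

\bibitem{CheFG15}
J.~Cheriyan, Z.~Friggstad, and Z.~Gao.
Approximating minimum-cost connected $T$-joins.
\emph{Algorithmica} 72 (2015), 126--147.

\bibitem{Chr76}
N.~Christofides.
Worst-case analysis of a new heuristic for the travelling salesman problem.
Report 388, Graduate School of Industrial Administration, Carnegie Mellon University, 1976.

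\bibitem{EdmJ73}
J.~Edmonds and E.~L.~Johnson.
Matching, Euler tours and the Chinese postman.
\emph{Mathematical Programming} 5 (1973), 88--124.

\bibitem{GotV18}
C.~Gottschalk and J.~Vygen.
Better $s$-$t$-tours by Gao trees.
\emph{Mathematical Programming} 172 (2018), 191--207.

\bibitem{Hoo91}
J.~A.~Hoogeveen.
Analysis of Christofides' heuristic: some paths are more difficult than cycles.
\emph{Operations Research Letters} 10 (1991), 291--295.

\bibitem{KarKOG21}
A.~R.~Karlin, N.~Klein, and S.~Oveis Gharan.
A (slightly) improved approximation algorithm for metric TSP.
\emph{Proceedings of STOC 2021}, 32--45.

\bibitem{Li26}
H.~Li.
The integrality gap for Path TSP is 3/2.
arXiv:2612.22861, 2026.

\bibitem{Sch03}
A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

\bibitem{Seb13}
A.~Seb\H{o}.
Eight-fifth approximation for the path TSP.
\emph{Proceedings of IPCO 2013}, 362--374.

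\bibitem{SebvZ19}
A.~Seb\H{o} and A.~van Zuylen.
The salesman's improved paths through forests.
\emph{Journal of the ACM} 66 (2019), Article~28.

\bibitem{Ser78}
A.~I.~Serdyukov.
On some extremal walks in graphs (in Russian).
\emph{Upravlyaemye Sistemy} 17 (1978), 76--79.

\bibitem{Tra20}
V.~Traub.
Improving on Best-of-Many-Christofides for $T$-tours.
\emph{Operations Research Letters} 48 (2020), 798--804.

\bibitem{TraV24}
V.~Traub and J.~Vygen.
\emph{Approximation Algorithms for Traveling Salesman Problems}.
Cambridge University Press, 2024.

\bibitem{Wol80}
L.~A.~Wolsey.
Heuristic analysis, linear programming and branch and bound.
\emph{Mathematical Programming Study} 13 (1980), 121--134.

\end{thebibliography}

\end{document}
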